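\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\di}{\mathrm{d}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title{Invertible elements of Fourier--Stieltjes algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Taylor's factorisation theorem of 1971 describes the invertible elements of the Fourier--Stieltjes algebra $B(G)$ of a locally compact abelian group. For non-abelian groups such a description has been available only in special cases. We give one for every locally compact group. A function is invertible in $B(G)$ if and only if it is the product of an exponential and finitely many elementary factors. Each factor equals $1$ outside a coset of an open subgroup, and on that coset it is given by a character or by $(\ell-\ri)/(\ell+\ri)$ for a real-valued homomorphism $\ell$. Taylor's theorem in its original form follows for all connected groups, and we show that this form fails for a Lie group with four components. The proof uses the observation of Berger and Lindner that vector groups of dimension at least two carry no obstruction to a logarithm.
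\end{abstract}
\maketitle

\section{Introduction}\label{S1}

Throughout, $G$ is a locally compact group, and all homomorphisms and representations are continuous. A \emph{character} is a homomorphism into the circle group $\bT$. The \emph{Fourier--Stieltjes algebra} $B(G)$ of Eymard~\cite{Eymard} consists of the matrix coefficients of the unitary representations of $G$. It is a commutative unital Banach algebra under pointwise operations. The coefficients of the regular representation form a closed ideal, the \emph{Fourier algebra} $A(G)$. For abelian $G$, the Fourier transform identifies these algebras with the measure algebra $M(\widehat G)$ and with $L^1(\widehat G)$.

We ask which $u\in B(G)$ are invertible. It is necessary that $\inf_G|u|>0$, but by the Wiener--Pitt phenomenon this is not sufficient; see \cite{OW} for the non-abelian setting. It is sufficient that $u=\re^v$ with $v\in B(G)$. For abelian groups, Taylor determined how far this is from being necessary. We state his result on the side of the transforms.

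\begin{theorem}\label{t-Taylor}
{\rm (Taylor \cite{T71}, \cite[Thm.~8.2.4]{T73}).}
Let $G$ be abelian and $u\in B(G)$ be invertible. Then $u=u_1\cdots u_n\,\re^v$, where $v\in B(G)$ and each $u_j$ is an invertible element of $\bC1+A(L_j)\circ\eta_j$ for some homomorphism $\eta_j$ of $G$ with dense range in a locally compact group $L_j$.
\end{theorem}

The factors $u_j$ were made explicit by Taylor for $G=\bR$ and by Berger and Lindner for $G=\bR^d$. Put
\[
\beta(t):=\frac{t-\ri}{t+\ri}=-\re^{2\ri\arctan t}=1-2\int_0^\infty\re^{\ri tx}\re^{-x}\,\di x,\qquad t\in\bR .
\]
This function lies in $1+A(\bR)$ and winds once around the origin.

\begin{theorem}\label{t-BL}
{\rm (Berger and Lindner \cite[Thm.~2.1]{BL}).}
The invertible elements of $B(\bR^d)$ are the functions $\chi\prod_{j=1}^n(\beta\circ\ell_j)^{m_j}\,\re^v$ with a character $\chi$, linear forms $\ell_j$, integers $m_j$ and $v\in B(\bR^d)$.
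\end{theorem}

The problem of extending Taylor's theory to non-abelian groups has been approached from two sides. Walter~\cite{Walter} showed in 1975 that the Gelfand space of $B(G)$ is a semigroup of Hilbert space operators and began the study of its structure. Ilie and Spronk~\cite{IS} introduced the \emph{spine} $A^*(G)$, the closed span of all algebras $A(L)\circ\eta$ as in Theorem~\ref{t-Taylor}. The work closest to ours is due to Thamizhazhagan~\cite{Tham}, who obtained Taylor's factorisation for certain classes of groups, among them many totally minimal groups and the $ax+b$-group. The recent paper \cite{SST} still refers to these classes as the known non-abelian cases. We are not aware of a result covering all connected Lie groups or all discrete groups.

Here we solve the problem for all locally compact groups. The starting point is the idea behind Theorem~\ref{t-BL}. The space $\bR^d$ is connected at infinity when $d\ge2$, so a distinguished logarithm removes every factor whose vector part has dimension at least two. In \cite{BL} this is applied after Theorem~\ref{t-Taylor}. We apply it at an earlier, purely topological stage, to certain locally compact groups inside the Gelfand space of $B(G)$. A difficult part of Taylor's work is to show that each such group contributes a group algebra. With the new order of steps, a non-abelian substitute for this is needed only in dimensions $0$ and $1$, where it can be proved directly.

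Several other ideas come from Taylor's work on measures \cite{T71,T73}: critical points, deformation along powers of positive elements, and the use of Cauchy integrals to produce absolutely continuous measures. However, neither Theorem~\ref{t-Taylor} nor Theorem~\ref{t-BL} is used in the proofs.

Section~\ref{S2} states the results and Section~\ref{S3} fixes notation. In Section~\ref{S4} we outline the proof and reduce to functions attached to a single critical projection. Section~\ref{S5} constructs a logarithm of such a function outside a union of locally compact groups, and Section~\ref{S6} determines what can remain on these groups. The two surviving cases are treated in Sections~\ref{S7} and~\ref{S8}, and the proofs are completed in Section~\ref{S9}. Section~\ref{S10} shows that Theorem~\ref{t-Taylor} does not extend literally to all groups.

\section{Statement of the results}\label{S2}

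If $H$ is an open subgroup of $G$ and $f\in B(H)$, then the extension of $f$ by zero is a coefficient of an induced representation. It therefore lies in $B(G)$ and has norm at most $\|f\|$. Hence the following functions belong to $B(G)$.

\begin{definition}
A function $w:G\to\bT$ is \emph{elementary} if there are an open subgroup $H$ and $g\in G$ such that $w=1$ outside $gH$ and one of the following holds:
\begin{enumerate}
\item[(a)] $w(gx)=\chi(x)$ for $x\in H$, where $\chi$ is a character of $H$;
\item[(b)] $w(gx)=\beta(\ell(x))$ for $x\in H$, where $\ell:H\to\bR$ is a homomorphism.
\end{enumerate}
\end{definition}

Since $1/\beta(t)=\beta(-t)$, the reciprocal of an elementary function is elementary. Our main result says that these functions account for all invertible elements modulo exponentials.

\begin{theorem}[Factorisation of invertible elements]\label{t-main}
Let $G$ be a locally compact group. A function $u\in B(G)$ is invertible if and only if there are $n\ge0$, elementary functions $w_1,\dots,w_n$ and $v\in B(G)$ such that
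\[
u=w_1\cdots w_n\,\re^v .
\]
\end{theorem}

Elementary functions have modulus one, so $\log|u|=\operatorname{Re}v$. This gives a first consequence.

\begin{corollary}[The modulus of an invertible element]
If $u$ is invertible in $B(G)$, then $\log|u|\in B(G)$. In particular $|u|^z\in B(G)$ for all $z\in\bC$.
\end{corollary}

For connected groups the answer has the same form as in Theorem~\ref{t-BL}, and it depends only on the abelianisation of $G$.

\begin{corollary}[Connected groups]\label{c-connected}
Let $G$ be a connected locally compact group.\\
(a) The invertible elements of $B(G)$ are the functions $\chi\prod_{j=1}^n(\beta\circ\ell_j)^{m_j}\,\re^v$ with $\chi\in\Hom(G,\bT)$, $\ell_j\in\Hom(G,\bR)$, $m_j\in\bZ$ and $v\in B(G)$. In particular, the conclusion of Theorem~\ref{t-Taylor} holds for $G$.\\
(b) If $\mathcal L$ is the set of one-dimensional subspaces of $\Hom(G,\bR)$, then
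\[
B(G)^{-1}/\exp B(G)\;\cong\;\Hom(G,\bT)\oplus\bigoplus_{\mathcal L}\bZ .
\]
\end{corollary}

For disconnected groups, homomorphisms defined on all of $G$ do not suffice.

\begin{proposition}[Open subgroups are needed]\label{p-spine}
Let $G=\bR^2\rtimes\bZ_4$, where $\bZ_4$ acts by rotations through right angles. There is an invertible element of $B(G)$ which is not of the form $w\,\re^v$ with $w\in A^*(G)$ and $v\in B(G)$.
\end{proposition}

\section{Preliminaries and notation}\label{S3}

Write $B:=B(G)$. Fix a unitary representation of $G$ on a Hilbert space $\cH$ so large that every $u\in B$ has the form $u(g)=\langle g\xi,\eta\rangle$. Here $g$ is identified with the corresponding operator. The von Neumann algebra $W$ generated by $G$ is the dual of $B$, with $s\in W$ acting by $u\mapsto u(s):=\langle s\xi,\eta\rangle$; see \cite{Eymard}. In particular $\|u\|\le\|\xi\|\,\|\eta\|$.

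The Gelfand space $\Sigma$ of $B$ is thus a set of contractions containing $G$. It is compact in the weak operator topology, which is the topology meant unless we say otherwise. We identify $u\in B$ with its Gelfand transform. So $B\subset C(\Sigma)$, an element of $B$ is determined by its values on $G$, and it is invertible exactly when it has no zero on $\Sigma$.

We recall the semigroup structure of $\Sigma$ from \cite{Walter}. Let $\Delta:W\to W\overline\otimes W$ and $\tau:W\to\bC$ be the normal $*$-homomorphisms with $\Delta(g)=g\otimes g$ and $\tau(g)=1$. Then
\[
\Sigma=\{s\in W:\Delta(s)=s\otimes s,\ \tau(s)=1\}.
\]
Hence $\Sigma$ is closed under products and adjoints, and its positive part $\Sigma^+$ is closed under the powers $h\mapsto h^t$, $t>0$. Multiplication is separately continuous. It is jointly continuous if the right factor carries the strong operator topology.

For $s\in\Sigma$ and $f\in C(\Sigma)$ put $(R_sf)(x):=f(xs)$. Then $R_s$ restricts to a contractive unital endomorphism of $B$, and $R_sR_{s'}=R_{ss'}$. Likewise $x\mapsto u(sx)$ lies in $B$ whenever $u$ does.

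For $h\in\Sigma^+$ let $h^0$ be the support projection of $h$, and $h^\infty$ the projection onto its fixed vectors. Then $t\mapsto h^t$ is a strongly continuous map $[0,\infty]\to\Sigma$. For $s\in\Sigma$ put $\kappa(s):=(s^*s)^\infty$. We have $\kappa(s)=\kappa(s)s^*s\in\Sigma s$, and
\begin{equation}\label{eq-path}
[0,\infty]\ni t\longmapsto s(s^*s)^t=(ss^*)^ts
\end{equation}
is a strongly continuous path in $\Sigma s$ from $s$ to $s\kappa(s)$.

Let $P$ be the set of orthogonal projections in $\Sigma$. For $q,q'\in P$ we have
\begin{equation}\label{eq-meet}
\kappa(qq')=\lim_{n\to\infty}(q'qq')^n=q\wedge q'.
\end{equation}
Decreasing nets of projections converge strongly, so $P$ contains the infimum of each of its non-empty subsets. We write $q<p$ if $q\le p$ and $q\neq p$.

A \emph{logarithm} of a function always means a continuous one. Two logarithms on a connected set coincide if they agree at one point. The principal branch is denoted by $\Log$. We use the following standard facts.
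\begin{enumerate}
\item[(L1)] If $\psi\in C(\Sigma)$ and $\re^\psi\in B$, then $\psi\in B$.
\item[(L2)] For each zero-free $w\in C(\Sigma)$ there is $\psi\in C(\Sigma)$ with $w\,\re^\psi\in B$.
\item[(L3)] On a compact Hausdorff space, the existence of a logarithm is preserved under homotopies of zero-free functions.
\item[(L4)] A zero-free continuous function on a compact Hausdorff space has a logarithm if it has one on every connected component.
\end{enumerate}
The first two are the implicit function theorem for Banach algebras and the Arens--Royden theorem \cite[Sects.~III.6, III.7]{Gamelin}. The third is homotopy lifting. For (L4), note that a logarithm on a component extends to a neighbourhood, hence to an open and closed set containing the component. Finitely many such sets cover the space, and they can be made disjoint.

\section{Plan of the proof and reduction to critical projections}\label{S4}

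Following Taylor and Walter, we call $p\in P$ \emph{critical} if it is isolated in $\{h\in\Sigma^+:h\le p\}$. Equivalently, the set
\[
Z_p:=\{h\in\Sigma^+:h\le p,\ h\ne p\}
\]
is compact. For critical $p$ we consider the following subsets of the compact set $\Sigma p$:
\[
X_p:=\{s\in\Sigma:s^*s=p\},\quad Y_p:=\Sigma p\setminus X_p,\quad \Gamma_p:=\{s\in\Sigma:s^*s=ss^*=p\}.
\]
We say that $u\in B^{-1}$ is \emph{pure at $p$} if $R_pu=u$ and $R_qu\in\exp B$ for all $q\in P$ with $q<p$. The proof of Theorem~\ref{t-main} has four steps:
\begin{enumerate}
\item[(i)] split an invertible element into pure factors;
\item[(ii)] show that an element which is pure at $p$ has a logarithm on $Y_p$;
\item[(iii)] find model functions for the remaining obstruction on $X_p$;
\item[(iv)] show that these models belong to $B$.
\end{enumerate}
This section carries out (i). We first describe $X_p$. Note that $p$ need not commute with $G$.

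\begin{lemma}\label{l-critical}
Let $p$ be critical.\\
(a) The set $X_p$ is open in $\Sigma p$, and the weak and strong topologies agree on it. The set $Y_p$ is compact, $\Sigma Y_p\subset Y_p$ and $Z_p\subset Y_p$. If $y\in Y_p$, then $y^*y$ and $\kappa(y)$ lie in $Z_p$.\\
(b) If $x\in X_p$, $s\in\Sigma p$ and $x^*s\in\Gamma_p$, then $s=x(x^*s)$.\\
(c) The set $\Gamma_p$ is a locally compact group with identity $p$. The distinct sets $x\Gamma_p$, $x\in X_p$, form a partition of $X_p$ into open sets, and $y\mapsto xy$ is a homeomorphism $\Gamma_p\to x\Gamma_p$.
\end{lemma}

\begin{proof}
(a) Let $s_i\to x\in X_p$ with $s_i\in\Sigma p$. Since $\|s_i\zeta\|\le\|p\zeta\|=\|x\zeta\|$ for all $\zeta\in\cH$, the convergence is strong. Hence $s_i^*s_i\to p$, and by criticality $s_i\in X_p$ eventually. This proves the first sentence and the compactness of $Y_p$. The rest follows from $(sy)^*(sy)\le y^*y\le p$, from $\kappa(y)\le y^*y$, and from $h^2\le h$ for $h\in\Sigma^+$.

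(b) We have $\|x^*s\zeta\|=\|p\zeta\|\ge\|s\zeta\|$. So $s\zeta$ lies in the range of the partial isometry $x$.

(c) Let $s_i\to x$ as in (a). Both $x^*s_i$ and its adjoint lie in $\Sigma p$ and tend to $p$. By (a), $x^*s_i\in\Gamma_p$ eventually, and then $s_i\in x\Gamma_p$ by (b). Thus the orbits $x\Gamma_p$ are open in $\Sigma p$. In particular $\Gamma_p$ is locally compact. It is a topological group because it is a group of unitaries on $p\cH$ with the strong topology. The inverse of $y\mapsto xy$ is $s\mapsto x^*s$.
\end{proof}

Two estimates will be used here and in the next section. Let $u=\langle\,\cdot\,\xi,\eta\rangle\in B^{-1}$ and put $\varepsilon:=(2\|\eta\|\,\|u^{-1}\|)^{-1}$. For $s,s'\in\Sigma$,
\begin{equation}\label{eq-close}
\|(s-s')\xi\|\le\varepsilon\quad\Longrightarrow\quad\|R_su/R_{s'}u-1\|\le\tfrac12 .
\end{equation}
Further, if $k\in\Sigma^+$, then $(1-k^t)\xi$ converges to a vector in $\ker k$ as $t\downarrow0$. So there is $t>0$ with
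\begin{equation}\label{eq-small}
\langle k(1-k^t)\xi,(1-k^t)\xi\rangle<\varepsilon^2 .
\end{equation}

\begin{proposition}\label{p-pure}
Every element of $B^{-1}$ is the product of an exponential and finitely many elements, each of which is pure at some critical projection.
\end{proposition}

\begin{proof}
Write the group $Q:=B^{-1}/\exp B$ additively. The maps $R_s$ act on $Q$. By \eqref{eq-close}, for each $c\in Q$ the map $s\mapsto R_sc$ is locally constant in the strong topology. The path \eqref{eq-path} therefore gives $R_s=R_{s\kappa(s)}$ on $Q$. With \eqref{eq-meet} we obtain
\begin{equation}\label{eq-commute}
R_h=R_{h^\infty},\qquad R_qR_{q'}=R_{q\wedge q'}\qquad\text{on }Q
\end{equation}
for $h\in\Sigma^+$ and $q,q'\in P$. Thus the $R_q$ commute on $Q$, although the projections themselves need not commute.

Let $Q_0$ be the subgroup generated by the classes of pure elements. Inverses of pure elements are pure, so we must show that $Q_0=Q$. Suppose that $c\notin Q_0$. The set $\{q\in P:R_qc\notin Q_0\}$ contains the identity. By \eqref{eq-close} it contains the infimum of each of its chains, so it has a minimal element $p$. Replacing $c$ by $R_pc$, we may assume that
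\[
R_pc=c\notin Q_0,\qquad R_qc\in Q_0\quad\text{for all } q\in P,\ q<p.
\]
Let $u$ represent $c$, and choose $\xi$ and $\varepsilon$ as above.

The projection $p$ is critical. Indeed, let $h\in\Sigma^+$ satisfy $h\le p$ and $\langle(p-h)\xi,\xi\rangle<\varepsilon^2$. Then $\|(p-h)\xi\|<\varepsilon$, so $R_{h^\infty}c=R_hc=c$. Minimality gives $h^\infty=p$, and hence $h=p$.

For $k\in Z_p$ choose $t$ as in \eqref{eq-small}. Then
\[
V_k:=\{h\in Z_p:\langle h(1-k^t)\xi,(1-k^t)\xi\rangle<\varepsilon^2\}
\]
is an open neighbourhood of $k$ in $Z_p$. A projection $q\in V_k$ satisfies $\|(q-qk^t)\xi\|<\varepsilon$, and so $R_qc=R_qR_{k^t}c=R_qR_{k^\infty}c$. Cover $Z_p$ by $V_{k_1},\dots,V_{k_n}$ and put
\[
c':=\prod_{j=1}^n\bigl(1-R_{k_j^\infty}\bigr)\,c .
\]
Since $k_j^\infty<p$, expanding the product and using \eqref{eq-commute} gives $c'-c\in Q_0$. By commutativity, $R_pc'=c'$ and $R_qc'=0$ for all $q<p$. So if $u'$ represents $c'$, then $R_pu'$ also represents $c'$ and is pure at $p$. Hence $c\in Q_0$, a contradiction.
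\end{proof}

\section{A distinguished logarithm on $Y_p$}\label{S5}

We turn to step (ii). A pure element has a logarithm on each left ideal $\Sigma y$ contained in $Y_p$. The task is to normalise these logarithms so that they form a single weakly continuous function.

\begin{proposition}\label{p-log}
If $u$ is pure at the critical projection $p$, then $u$ has a logarithm on $Y_p$.
\end{proposition}

\begin{proof}
Let $y\in Y_p$. On $\Sigma y$, the functions $z\mapsto u(z(y^*y)^t)$, $t\in[0,\infty]$, form a homotopy from $u$ to $R_{\kappa(y)}u$. The latter is an exponential, so by (L3) $u$ has a logarithm on $\Sigma y$. By (L4) it suffices to construct a logarithm on a given component $C$ of $Y_p$.

\emph{Step 1: a base point.} The set $T:=\{s\in\Sigma:Cs\subset C\}$ is a closed subsemigroup of $\Sigma$. If $h\in Z_p$, then $Ch$ is a connected subset of $Y_p$. Therefore
\begin{equation}\label{eq-T}
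h\in Z_p,\quad Ch\cap C\ne\emptyset\quad\Longrightarrow\quad h\in T.
\end{equation}
For $z\in C$, the path \eqref{eq-path} from $z$ to $z\kappa(z)$ stays in $Y_p$ and hence in $C$. So $\kappa(z)\in T$. By \eqref{eq-meet} and the closedness of $T$, also
\[
r:=\bigwedge_{z\in C}\kappa(z)\in T.
\]
Fix $y_0\in Cr\subset C$. Then $y_0r=y_0$, and so $y_0\kappa(z)=y_0$ for all $z\in C$.

For $y\in Y_p$ put $C_y:=C\cap\Sigma y$. We claim that $C_y$, if non-empty, is connected and contains $y_0$. Let $z\in C_y$. The path from $z$ to $z\kappa(z)$ and the set $C\kappa(z)$ are connected subsets of $C\cap\Sigma z\subset C_y$. Both contain $z\kappa(z)$, and their union contains $z$ and $y_0$. This proves the claim.

\emph{Step 2: definition of the logarithm.} Fix $\lambda\in\bC$ with $\re^\lambda=u(y_0)$. If $C_y\neq\emptyset$, let $L_y$ be the unique logarithm of $u$ on $C_y$ with $L_y(y_0)=\lambda$. For $z\in C_y$ we have $z\in C_z\subset C_y$, and $L_z$ is the restriction of $L_y$. Hence $L(z):=L_z(z)$ defines a function on $C$ with $\re^L=u$ whose restriction to every $C_y$ is continuous.

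\emph{Step 3: continuity.} Let $y_i\to y$ in $C$. It suffices to show that $L(y_i)\to L(y)$ along a subnet. As $Z_p$ is compact, we may assume that $y_i^*y_i\to k\in Z_p$. Weak lower semicontinuity of the norm gives $y^*y\le k$. Also $ry_i^*y_i=r$ for all $i$, so $rk=r$.

Let $\xi$ and $\varepsilon$ belong to $u$ as in \eqref{eq-close}, choose $t$ as in \eqref{eq-small}, and put $h:=k^t\in Z_p$. Then $rh=r$ and hence $y_0h=y_0$. By \eqref{eq-T} we get $Ch\subset C_h$, so $z\mapsto L(zh)$ is continuous on $C$. Consider
\[
D:=\{z\in C:\|z(1-h)\xi\|\le\varepsilon\}.
\]
By \eqref{eq-small}, $D$ contains $y$ and eventually contains $y_i$. For $z\in D$ we have $C_z\subset D$, because $\Sigma$ consists of contractions. Moreover $|u(z)/u(zh)-1|\le1/2$ on $D$ by \eqref{eq-close}. Thus
\[
L'(z):=L(zh)+\Log\frac{u(z)}{u(zh)}
\]
is a logarithm of $u$ on $D$ with $L'(y_0)=\lambda$. For each $z\in D$ it agrees with $L_z$ on the connected set $C_z$. Hence $L=L'$ on $D$, and $L(y_i)\to L(y)$.
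\end{proof}

\section{Zero-free functions on locally compact groups}\label{S6}

Step (iii) is purely topological.

\begin{definition}
A \emph{model} on a locally compact group $U$ is a function $f:U\to\bT$ of one of the following types.\\
\emph{Type $0$:} $U$ is compact and $f$ is a non-trivial character.\\
\emph{Type $1$:} $f=\beta\circ\ell$, where $\ell:U\to\bR$ is a homomorphism with compact kernel $K$, and there is a one-parameter subgroup $(\gamma_t)$ of $U$ with $\ell(\gamma_t)=t$.
\end{definition}

For type $1$, the map $(k,t)\mapsto k\gamma_t$ is a homeomorphism $K\times\bR\to U$. For both types it follows that
\begin{equation}\label{eq-model}
0\ne f-1\in C_0(U),\qquad f(y\,\cdot)/f\in\exp C_0(U)\quad\text{for all }y\in U.
\end{equation}

\begin{lemma}\label{l-top}
Let $\Gamma$ be a locally compact group and let $w\in C(\Gamma)$ be zero-free and equal to $1$ outside a compact set. There is an open subgroup $U$ such that, for every $x\in\Gamma$, the function $U\ni y\mapsto w(xy)$ lies in $\exp C_0(U)$ or in $f^m\exp C_0(U)$ for some model $f$ on $U$ and some $m\in\bZ$.
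\end{lemma}

\begin{proof}
By the Gleason--Yamabe theorem \cite[Ch.~IV]{MZ}, $\Gamma$ has an open subgroup $U_1$ with a compact normal subgroup $N$ such that $\Lambda:=U_1/N$ is a connected Lie group. By \cite[Thm.~6]{Iwasawa}, $\Lambda$ has a compact connected subgroup $K_0$ and $d\ge0$ one-parameter subgroups such that multiplication gives a homeomorphism $K_0\times\bR^d\to\Lambda$. One-parameter subgroups of $\Lambda$ lift to $U_1$ \cite[Sect.~4.15]{MZ}. With $K_1$ the preimage of $K_0$, we obtain a homeomorphism
\[
K_1\times\bR^d\to U_1,\qquad(k,t)\mapsto k\,\gamma^{(1)}_{t_1}\cdots\gamma^{(d)}_{t_d}.
\]

\emph{Let $d\ge2$.} We take $U:=U_1$ and use the argument of \cite[proof of Thm.~5.3]{BL} with a compact parameter. In the coordinates $(k,t)$, the function $w(x\,\cdot)$ equals $1$ for $|t|\ge R$, say. Fix $t_0$ with $|t_0|=R$. Since $\bR^d$ is contractible, there is a logarithm $\psi$ of $w(x\,\cdot)$ with $\psi(k,t_0)=0$ for all $k$. The set $\{|t|\ge R\}$ is connected, so $\psi$ vanishes for $|t|\ge R$. Hence $\psi\in C_0(U)$.

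\emph{Let $d=1$.} The orbits of $K_0$ on $K_0\backslash\Lambda\cong\bR$ are compact intervals on which a group of homeomorphisms acts transitively, so they are points. Thus $K_1$ is normal in $U_1$, and $\ell(k\gamma_t):=t$ is a homomorphism, where $\gamma:=\gamma^{(1)}$.

For $x\in\Gamma$ let $m(x)$ be the winding number of $t\mapsto w(x\gamma_t)$. The function $m$ is locally constant, so it factors through $\Gamma/\Gamma_0$, where $\Gamma_0$ is the identity component. There it has compact support, since it vanishes outside finitely many cosets of $U_1=K_1\Gamma_0$. By uniform continuity, the subgroup
\[
U:=\{y\in U_1:m(xy)=m(x)\text{ for all }x\in\Gamma\}
\]
is open. It contains $\gamma$, so $f:=\beta\circ\ell|_U$ is a model. The function $w(x\,\cdot)f^{-m(x)}$ on $U$ tends to $1$ at infinity and has winding number $0$ on each line $t\mapsto k\gamma_t$, $k\in K_1\cap U$. Its logarithm, normalised to vanish at $t=-\infty$, therefore lies in $C_0(U)$.

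\emph{Let $d=0$,} so that $U_1$ is compact. By the Peter--Weyl theorem and uniform continuity, $U_1$ has a closed normal subgroup $N'$ with Lie quotient such that $|w(xn)/w(x)-1|\le1/2$ for all $x\in\Gamma$ and $n\in N'$. Put $w'(x):=\int_{N'}w(xn)\,\di n$ with normalised Haar measure. Then $w'/w$ has a logarithm. Let $U$ be the preimage of the identity component of $U_1/N'$. Every zero-free continuous function on a compact connected group is the product of a character and the exponential of a continuous function \cite{Scheffer}. Applying this to $w'(x\,\cdot)$ on $U/N'$ completes the proof.
\end{proof}

\section{The case $d=0$}\label{S7}

In this section and the next, $p$ is critical and $U$ is an open subgroup of $\Gamma_p$. For $F\in C_0(U)$ and $s\in\Sigma$ define
\[
F^\sharp(s):=\begin{cases}F(sp),&sp\in U,\\0,&sp\notin U.\end{cases}
\]
Since $U$ is open in $\Sigma p$, we have $F^\sharp\in C(\Sigma)$. For $s\in\Sigma$ and $y\in U$ we have $sy=(sp)y$, so $sy\in U$ if and only if $sp\in U$. Put
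\[
H_U:=\{g\in G:gp\in U\}.
\]
Each $g\in H_U$ commutes with $p$, because $gpg^{-1}=(gp)(gp)^*=p$. Hence $H_U$ is an open subgroup of $G$, and $g\mapsto gp$ is a homomorphism $H_U\to U$. If $f$ is a model on $U$, the restriction of $1+(f-1)^\sharp$ to $G$ is therefore elementary.

Step (iv) is the assertion that $(f-1)^\sharp\in B$ as a function on all of $\Sigma$. This does not follow from the previous remark, since $G$ need not be dense in $\Sigma$. We begin with an invariant version of (L2).

\begin{lemma}\label{l-average}
Let $K$ be a compact subgroup of $\Gamma_p$, and let $w\in C(\Sigma)$ be zero-free. Suppose that $k\mapsto R_kw/w$ is a norm continuous map $K\to B$. Then there is $\psi\in C(\Sigma)$ such that $w\,\re^\psi\in B$ and $R_k\psi=\psi$ for all $k\in K$.
\end{lemma}

\begin{proof}
By (L2) there is $\varphi\in C(\Sigma)$ with $a:=w\,\re^\varphi\in B^{-1}$. Put $\theta_k:=R_k\varphi-\varphi$. Then
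\[
\re^{\theta_k}=(R_ka/a)\,(R_kw/w)^{-1}\in B,
\]
so $\theta_k\in B$ by (L1). Since $K$ carries the strong topology, $k\mapsto\re^{\theta_k}$ is continuous in the norm of $B$, and $k\mapsto\theta_k$ is continuous in the supremum norm. For $k$ near $k_0$, the difference $\theta_k-\theta_{k_0}$ is thus given by the logarithmic series of $\re^{\theta_k-\theta_{k_0}}$. Hence $k\mapsto\theta_k$ is continuous in the norm of $B$, and $\theta:=\int_K\theta_k\,\di k\in B$. The function $\psi:=\varphi+\theta=\int_KR_k\varphi\,\di k$ is invariant, and $w\,\re^\psi=a\,\re^\theta\in B$.
\end{proof}

\begin{proposition}\label{p-d0}
If $f$ is a model of type $0$ on $U$, then $(f-1)^\sharp\in B$.
\end{proposition}

\begin{proof}
As $U$ is compact, $E:=1^\sharp$ is continuous with values in $\{0,1\}$. Applying (L1) to $2\pi\ri E$ gives $E\in B$. The function $w:=1+(f-1)^\sharp$ satisfies $R_kw/w=1+(f(k)-1)E$ for $k\in U$. Let $\psi$ be given by Lemma~\ref{l-average} with $K=U$. If $sp\in U$, invariance gives $\psi(s)=\psi(sp)=\psi(p)$. Hence $f^\sharp=\re^{-\psi(p)}E\,w\,\re^\psi\in B$.
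\end{proof}

\section{The case $d=1$}\label{S8}

\begin{proposition}\label{p-d1}
If $f=\beta\circ\ell$ is a model of type $1$ on $U$, then $(F\circ\ell)^\sharp\in B$ for every $F\in A(\bR)$. In particular $(f-1)^\sharp\in B$.
\end{proposition}

\begin{proof}
We construct an analytic family in $B$ whose zeros on $\Sigma p$ all lie in $U$, and then take a residue. Let $K$ and $\gamma$ be as in the definition of a model, and put $w:=1+(f-1)^\sharp$.

\emph{Step 1: an analytic vector.} We have $R_kw=w$ for $k\in K$. By Lemma~\ref{l-average} there is $a=\langle\,\cdot\,\xi,\eta\rangle\in B^{-1}$ such that $R_ka=a$ for $k\in K$ and
\begin{equation}\label{eq-aw}
a/w\text{ has a logarithm on }\Sigma.
\end{equation}
Replacing $\xi$ by $\int_Kk\xi\,\di k$ does not change $a$. So we may assume that $\xi$ lies in the space $\cH_K\subset p\cH$ of $K$-fixed vectors. As $K$ is normal in $U$, $(\gamma_t)$ acts on $\cH_K$ as a strongly continuous unitary group.

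Apply to $\xi$ the spectral projection of its generator for a large bounded interval. This changes $a$ by arbitrarily little in norm, so invertibility and \eqref{eq-aw} are preserved. After rescaling $\xi$ and $\eta$, we may thus assume that $\|\xi\|=1$ and that there is an entire map $z\mapsto\xi_z\in\cH_K$ with
\[
\xi_0=\xi,\qquad\xi_{t+z}=\gamma_t\xi_z\quad(t\in\bR,\ z\in\bC).
\]

\emph{Step 2: the set $S:=\{s\in\Sigma p:s\xi=\xi\}$ equals $K$.} Let $M$ be the closure of $\{\gamma_t:t\in\bR\}$ in $\Sigma p$, and let $\Omega_\pm$ be the sets of cluster points of $\gamma_t$ as $t\to\pm\infty$. These sets are non-empty, compact, connected and disjoint from $U$. By separate continuity they are two-sided ideals of the semigroup $M$. Hence $\Omega_+\Omega_-\subset\Omega_+\cap\Omega_-$, and $\Omega:=\Omega_+\cup\Omega_-$ is connected.

Since $w=1$ on $\Omega$, a logarithm of $w$ on $M$ would be constant on $\Omega$. It would then have the same limit along $\gamma_t$ for $t\to\infty$ and for $t\to-\infty$. This is impossible because $w(\gamma_t)=\beta(t)$. By \eqref{eq-aw}, $a$ has no logarithm on $M$ either.

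Now let $s\in\Sigma p\setminus U$. By Lemma~\ref{l-critical}\,(b), $\gamma_ts\notin U$ for all $t$. So $R_sw=1$ on $M$, and by \eqref{eq-aw} $R_sa$ has a logarithm on $M$. Thus $R_sa\ne a$, and $s\xi\neq\xi$. It follows that $S$ is a compact subsemigroup of $U$. Then $\ell(S)$ is a bounded subsemigroup of $\bR$, so $S\subset K$. The reverse inclusion holds by construction.

\emph{Step 3: location of the zeros.} Put
\[
a_z:=1-\langle\,\cdot\,\xi_z,\xi\rangle\in B,\qquad\alpha(z):=1-\langle\xi_z,\xi\rangle .
\]
Then $R_pa_z=a_z$ and $a_{t+z}=R_{\gamma_t}a_z$ for real $t$. For $s\in U$ we have $a_z(s)=\alpha(\ell(s)+z)$. By Step 2, the zero set of $a_0$ in $\Sigma p$ is $K$. In particular the entire function $\alpha$ vanishes at $0$, but not identically.

Choose $\rho>0$ such that $\alpha(z)\neq0$ for $0<|z|<2\rho$. The set $V:=\{s\in U:|\ell(s)|<\rho\}$ is open in $\Sigma p$ and contains $K$. By compactness there are $c>0$ and $\delta\in(0,\rho)$ with $|a_{\ri y}|\ge c$ on $\Sigma p\setminus V$ for $|y|\le\delta$.

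Let $s\in\Sigma p$ and $z=t+\ri y$ with $|y|\le\delta$. Then $|a_z(s)|=|a_{\ri y}(s\gamma_t)|\ge c$, unless $s\in U$ and $|\ell(s)+t|<\rho$. In the exceptional case $|\ell(s)+z|<2\rho$. So in the strip $|\operatorname{Im}z|\le\delta$, the function $z\mapsto a_z(s)$ has no zero if $s\notin U$, and its only zero is $-\ell(s)$ if $s\in U$. In both cases its modulus is at least $c$ for large $|\operatorname{Re}z|$.

\emph{Step 4: the residue.} By Step 3 the elements $a_{\pm\ri\delta}$ have no zero on $\Sigma p$, hence none on $\Sigma$. They are therefore invertible, and $a_{t\pm\ri\delta}^{-1}=R_{\gamma_t}(a_{\pm\ri\delta}^{-1})$ is a bounded continuous $B$-valued function of $t$. So for $x\in\bR$,
\[
v_x:=\frac1{2\pi\ri}\Bigl(\int_{\bR-\ri\delta}-\int_{\bR+\ri\delta}\Bigr)\re^{-(z+x)^2}a_z^{-1}\,\di z
\]
is an element of $B$ with $R_pv_x=v_x$. We evaluate it at $s\in\Sigma p$ by the residue theorem, which applies by Step 3. The value is $0$ for $s\notin U$ and $\Phi(\ell(s)-x)$ for $s\in U$, where
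\[
\Phi(t):=\Res_{z=0}\frac{\re^{-(t-z)^2}}{\alpha(z)} .
\]
Thus $(F\circ\ell)^\sharp\in B$ for every translate $F$ of $\Phi$.

\emph{Step 5: density.} Since $1/\alpha$ has a pole at $0$, $\Phi$ is a non-zero polynomial times $\re^{-t^2}$. Hence $\Phi$ is the Fourier transform of a function $\phi\in L^1(\bR)$ with finitely many zeros. If $h\in L^\infty(\bR)=A(\bR)^*$ annihilates all translates of $\Phi$, then the Fourier transform of $h\phi$ vanishes, and so $h=0$. The translates of $\Phi$ therefore span a dense subspace of $A(\bR)$.

For $F\in A(\bR)$ let $JF$ be the restriction of $(F\circ\ell)^\sharp$ to $G$. It is the extension by zero of $g\mapsto F(\ell(gp))$ from $H_U$. So $JF\in B$ and $\|JF\|\le\|F\|_{A(\bR)}$. Consequently, those $F$ for which the Gelfand transform of $JF$ equals $(F\circ\ell)^\sharp$ form a closed subspace of $A(\bR)$. By Step 4 it contains the translates of $\Phi$, so it is all of $A(\bR)$.
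\end{proof}

\section{Proofs of the main results}\label{S9}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Exponentials and elementary functions are invertible. For the converse, Proposition~\ref{p-pure} allows us to assume that $u$ is pure at a critical projection $p$.

By Proposition~\ref{p-log} and Tietze's theorem there is $L\in C(\Sigma p)$ such that $u_0:=u\,\re^{-L}$ equals $1$ on $Y_p$. Let $\vartheta:\bC\to[0,1]$ be continuous, with $\vartheta(\lambda)=1$ for $|\lambda-1|\le1/4$ and $\vartheta(\lambda)=0$ for $|\lambda-1|\ge1/2$. Put
\[
\psi_0:=L+\vartheta(u_0)\Log u_0\in C(\Sigma p),\qquad w:=u\,\re^{-\psi_0}.
\]
Then $w=1$ outside the compact set $\{|u_0-1|\ge1/4\}\subset X_p$.

By Lemma~\ref{l-critical}\,(c), this set meets only finitely many orbits $x\Gamma_p$, each in a compact set. Apply Lemma~\ref{l-top} on each of these orbits. We obtain finitely many pairwise disjoint open sets $x_jU_j$, with $x_j\in X_p$ and open subgroups $U_j$ of $\Gamma_p$, outside of which $w=1$. On each of them,
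\begin{equation}\label{eq-local}
w(x_jy)=\re^{\psi_j(y)}\qquad\text{or}\qquad w(x_jy)=f_j(y)^{m_j}\re^{\psi_j(y)}\qquad(y\in U_j),
\end{equation}
where $\psi_j\in C_0(U_j)$ and $f_j$ is a model. Let $I$ be the set of indices for which the second form is used.

Let $j\in I$. By Propositions~\ref{p-d0} and~\ref{p-d1}, the function $s\mapsto(f_j-1)^\sharp(x_j^*s)$ lies in $B$. It does not vanish identically on $x_jU_j$, so it is non-zero at some $g_j\in G$. Then $x_j^*g_jp\in U_j$, and Lemma~\ref{l-critical}\,(b) gives $g_jp\in x_jU_j$. By \eqref{eq-model} we may take $x_j=g_jp$ in \eqref{eq-local}, at the cost of changing $\psi_j$. Define
\[
w_j(s):=1+(f_j-1)^\sharp(g_j^{-1}s),\qquad s\in\Sigma.
\]
Then $w_j\in B$, and on $G$ it is an elementary function with coset $g_jH_{U_j}$. On $\Sigma p$ it satisfies $w_j(x_jy)=f_j(y)$ for $y\in U_j$ and equals $1$ outside $x_jU_j$.

Each function $x_jy\mapsto\psi_j(y)$ extends by zero to a continuous function on $\Sigma p$. The sum of these extensions and $\psi_0$ is a logarithm on $\Sigma p$ of
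\[
u':=u\prod_{j\in I}w_j^{-m_j}\in B.
\]
Since $u'(s)=u'(sp)$, the function $u'$ has a logarithm on $\Sigma$. By (L1), $u'\in\exp B$. As reciprocals of elementary functions are elementary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-connected}]
(a) A connected group has no proper open subgroup, so the formula follows from Theorem~\ref{t-main}. The factors have the form required in Theorem~\ref{t-Taylor}, with $L_j=\bT$ or $L_j=\bR$ for the non-constant ones.

(b) Dilations of $\beta$ depend continuously on the parameter in $1+A(\bR)$. Hence $\beta\circ(c\ell)$ and $(\beta\circ\ell)^{\operatorname{sgn}c}$ have the same class modulo $\exp B$ for $c\ne0$. So one non-zero $\ell$ from each line suffices in (a). It remains to show that
\[
\chi\prod_{j=1}^n(\beta\circ\ell_j)^{m_j}=\re^v,\qquad v\in B,
\]
with non-zero, pairwise non-proportional $\ell_j$, forces $\chi=1$ and $m_1=\dots=m_n=0$.

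Put $F:=\sum_jm_j\arctan\circ\,\ell_j$. Up to an additive constant, $v-2\ri F$ is a logarithm of $\chi$ vanishing at the identity. As $G$ is connected, such a logarithm is a homomorphism. It is bounded, hence zero. Thus $\chi=1$ and $F\in B$.

The group $G/\overline{[G,G]}$ is the product of a vector group and a compact group, and the $\ell_j$ are linear forms on the vector part. So there are $x,y\in G$ with $\ell_1(y)=1$, $\ell_1(x)=0$ and $\ell_j(x)\ne0$ for $j\ge2$. The sequences $k\mapsto F(y^kx^N)$ are bounded in $B(\bZ)$. As $N\to\infty$ they converge pointwise to $m_1\arctan k$ plus a constant, so this limit lies in $B(\bZ)$. The two one-sided Ces\`aro limits of a Fourier--Stieltjes sequence coincide, both being the mass of the measure at the identity. Hence $m_1=0$, and likewise for the other $m_j$.
\end{proof}

\section{A group for which the spine does not suffice}\label{S10}

\begin{proof}[Proof of Proposition~\ref{p-spine}]
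Let $G=\bR^2\rtimes\bZ_4$. We first describe the restriction of the spine to $\bR^2$, using only its definition. Let $\eta$ be a homomorphism of $G$ into a locally compact group. The closure of $\eta(\bR^2)$ is connected and abelian. Its quotient by its maximal compact subgroup is a vector group, onto which $\bR^2$ is mapped linearly. The kernel of this linear map is invariant under $\bZ_4$, so it is $\{0\}$ or $\bR^2$. Accordingly, $\eta|_{\bR^2}$ is proper or has relatively compact range. Hence every element of $A^*(G)$ restricts to an element of the uniformly closed space $AP(\bR^2)\oplus C_0(\bR^2)$, where $AP$ denotes the almost periodic functions.

Let $u$ be the elementary function equal to $\beta(x_1)$ at $(x_1,x_2)\in\bR^2$ and to $1$ elsewhere. Suppose that $u=w\,\re^v$ with $w\in A^*(G)$ and $v\in B(G)$. On $\bR^2$ write $w=w_1+w_0$ with $w_1\in AP(\bR^2)$ and $w_0\in C_0(\bR^2)$. The function $w$ is bounded away from zero, and by recurrence so is $w_1$. The quotient $w/w_1$ tends to $1$ at infinity. Since $\bR^2$ is connected at infinity, $w/w_1=\re^{\psi_0}$ with $\psi_0\in C_0(\bR^2)$.

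By Bohr's theorem, which is the result of \cite{Scheffer} for the Bohr compactification of $\bR$, we have $w_1(t,0)=\re^{\ri ct+\psi_1(t)}$ with $c\in\bR$ and $\psi_1\in AP(\bR)$. Comparing logarithms on the first axis gives
\[
2\ri\arctan t=\ri ct+\psi_1(t)+\psi_0(t,0)+v(t,0)+\mathrm{const},\qquad t\in\bR .
\]
Boundedness forces $c=0$. Each remaining term on the right has the same mean value over the positive and the negative half-line. The left side has mean values $\ri\pi$ and $-\ri\pi$, a contradiction.
\end{proof}

\end{document}
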